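\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\dd}{\div_f^{\dagger}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Linear stability of complete shrinking Ricci solitons]
{Linear stability of complete shrinking Ricci solitons and the sharpness of the Cao--Zhu bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Zhu characterized the linear stability of a compact shrinking Ricci soliton by means of a Lichnerowicz type operator $\cL_f$. They also showed that the eigenvalues of $\cL_f$ on Lie derivatives of the metric are less than $1/4$. We extend both results to all complete gradient shrinking solitons, with no curvature assumption, and obtain an index formula. We lower the constant $1/4$ explicitly whenever the weighted mean of the potential exceeds its minimum by less than $1$. In general the constant cannot be lowered, even for compact solitons of a fixed dimension $n\ge 6$. Indeed, $\bS^{n-4}\times\bS^2\times\bS^2$ carries shrinking solitons for which $n-3$ of these eigenvalues are arbitrarily close to $1/4$.
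\end{abstract}
\maketitle

\section{Introduction}

This paper takes up two results of Cao and Zhu \cite{CZ} on compact shrinking Ricci solitons: a criterion for linear stability, and an eigenvalue bound. We remove the compactness hypothesis from both, and we examine how far the bound can be improved.

By a \emph{shrinker} we mean a complete connected Riemannian manifold $(M^n,g)$ with a smooth function $f$ such that
\begin{equation}\label{soliton}
Rc+\nabla^2f=\tfrac12 g .
\end{equation}
This is the normalization $\tau=1$ of \cite{CZ}. For general $\tau$, all eigenvalues below are divided by $\tau$. Let $d\mu=e^{-f}dV$, and write $(\cdot,\cdot)_f$ and $\|\cdot\|$ for the inner product and norm of $L^2_f=L^2(d\mu)$. We use the operators
\[
\Delta_f=\Delta-\nabla_{\nabla f},\qquad \div_f=e^f\div(e^{-f}\,\cdot\,),\qquad
\dd\omega=-\tfrac12\mathscr L_{\omega^\sharp}g,
\]
and, on symmetric $2$-tensors,
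\[
(\cL_fh)_{ik}=\tfrac12\Delta_fh_{ik}+R_{ijkl}h_{jl}.
\]
On functions, $-\Delta_f$ has discrete spectrum $0=\lambda_0<\frac12\le\lambda_1\le\lambda_2\le\cdots$; see \cite{ChZ,HN}.

Compact shrinkers are the critical points of Perelman's $\nu$-entropy \cite{P}. Its second variation was found by Cao, Hamilton and Ilmanen \cite{CHI} at Einstein metrics (see also \cite{CH}), and by Cao and Zhu \cite{CZ12} in general. It is a positive multiple of $(N_fh,h)_f$, where
\begin{equation}\label{Nf}
N_fh=\cL_fh+\dd\div_fh+\tfrac12\nabla^2\hat v_h-\frac{(Rc,h)_f}{\int_MR\,d\mu}\,Rc,
\quad \Delta_f\hat v_h+\tfrac12\hat v_h=\div_f\div_fh .
\end{equation}
We shall see that \eqref{Nf}, with $\hat v_h\in L^2_f$, makes sense for $h\in C_c^\infty$ on every nonflat shrinker. As in \cite{NO1,NO2}, we take this formula as the definition of the second variation when $M$ is noncompact. A nonflat shrinker is \emph{linearly stable} if $(N_fh,h)_f\le0$ for all $h\in C^\infty_c$.

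Let $\cG$ be the $L^2_f$-closure of $\{\dd\omega:\omega\in C_c^\infty\}$. Let $\cK_0$ be the space of symmetric $2$-tensors $h\in L^2_f$ with $\div_fh=0$ weakly and $(h,Rc)_f=0$. There is an orthogonal decomposition
\begin{equation}\label{dec}
L^2_f(\mathrm{Sym}^2T^*M)=\cG\oplus\bR\cdot Rc\oplus\cK_0 .
\end{equation}
For compact $M$, Cao and Zhu \cite[Theorems 1.1 and 1.2]{CZ}, building on work of Mehrmohamadi and Razavi \cite{MR}, proved three statements: $\cL_f$ preserves \eqref{dec}; its eigenvalues on $\cG$ are less than $\frac14$; and linear stability is equivalent to $\cL_f\le0$ on $\cK_0$. For noncompact $M$, Colding and Minicozzi \cite{CM} developed the spectral theory of $\div_f\dd$. Naff and Ozuch used their work to carry the decomposition over to the Feldman--Ilmanen--Knopf shrinker, which they proved to be stable \cite{NO1}. They also showed that the Bamler--Cifarelli--Conlon--Deruelle shrinker is unstable \cite{NO2}. Both of these shrinkers have bounded curvature.

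Without a curvature bound, $\cL_f$ is not a priori semibounded or essentially self-adjoint. We therefore work on its maximal domain
\[
\cD=\{h\in L^2_f:\ \cL_fh\in L^2_f\text{ in the sense of distributions}\}.
\]
Our first two results are the following.

\begin{theorem}\label{thm1}
Let $(M^n,g,f)$ be any shrinker.
\begin{itemize}
\item[(i)] The three orthogonal projections defined by \eqref{dec} preserve $\cD$ and commute with $\cL_f$.
\item[(ii)] The space $\cG$ has an orthonormal basis of smooth eigentensors of $\cL_f$, with eigenvalues tending to $-\infty$. Counted with multiplicity, the nonnegative eigenvalues on $\cG$ are the numbers $\frac12(1-\lambda_j)$ with $\frac12<\lambda_j\le1$. In particular, every eigenvalue on $\cG$ is less than $\frac14$.
\end{itemize}
\end{theorem}

For an operator $A$, let $\ind(A)$ be the supremum of the dimensions of the subspaces of $C_c^\infty$ on which $(Ah,h)_f$ is positive definite.

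\begin{theorem}\label{thm2}
A nonflat shrinker is linearly stable if and only if $(\cL_fh,h)_f\le0$ for all $h\in\cD\cap\cK_0$. Moreover, on every nonflat shrinker,
\[
\ind(\cL_f)=\ind(N_f)+1+\#\{j:\tfrac12<\lambda_j<1\}.
\]
\end{theorem}

For Einstein metrics, Lichnerowicz's estimate improves $\frac14$ to $\frac{n-2}{4(n-1)}$, the value on the round sphere. It is natural to ask whether this bound, or any dimensional constant below $\frac14$, holds for all compact shrinkers. Put
\[
m=\frac{1}{\mu(M)}\int_Mf\,d\mu-\min_Mf .
\]
Then $m=0$ exactly when $f$ is constant, and $m=q/2$ on the product of $\bR^q$ with a positive Einstein manifold. The bound does improve when $m<1$.

\begin{theorem}\label{thm3}
On any shrinker, each eigenvalue $\kappa>0$ of $\cL_f$ on $\cG$ satisfies
\begin{equation}\label{gap}
4\kappa\left(1-\sqrt{\frac{n(1-4\kappa)}{2-4\kappa}}\right)\le m .
\end{equation}
For $m=0$ this reads $\kappa\le\frac{n-2}{4(n-1)}$. For every $m<1$ it implies
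\[
\kappa\le\frac14-\frac{(1-m)^2}{4(1+\sqrt n)^2}.
\]
\end{theorem}

Our main result is that no dimensional improvement holds in general.

\begin{theorem}\label{thm4}
Let $n\ge6$ and $\varepsilon>0$. The closed manifold $\bS^{n-4}\times\bS^2\times\bS^2$ carries a shrinker on which $\cL_f$ has at least $n-3$ eigenvalues on $\cG$ in the interval $(\frac14-\varepsilon,\frac14)$. Equivalently,
\[
\tfrac12<\lambda_1\le\dots\le\lambda_{n-3}<\tfrac12+2\varepsilon .
\]
Hence the constant $\frac14$ in \cite[Theorem 1.1(ii)]{CZ} is optimal in each dimension $n\ge6$.
\end{theorem}

\begin{remark}
For $n=2,3$ every shrinker is covered by $\bS^n$, $\bR^n$ or $\bS^2\times\bR$ (see \cite{CCZ} and the references in \cite{CZ}). By Theorem \ref{thm1}, the optimal constant in these dimensions is $\frac{n-2}{4(n-1)}$. We do not determine it for $n=4,5$.
\end{remark}

\begin{remark}
Li, Zhang and Zhang \cite{LZZ} proved that if $\lambda_{n-2}$ is close enough to $\frac12$, depending on a lower volume bound, then the shrinker splits off $\bR^{n-2}$. The shrinkers of Theorem \ref{thm4} are compact and have $\lambda_{n-3}\to\frac12$. They collapse along a circle.
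\end{remark}

The examples are modelled on $\bR^{n-3}\times\bS^3/\bZ_k$ with $k$ large. A cylinder has a quadratic Jacobi field that is obstructed at second order, a fact which underlies the rigidity theorem of \cite{CM}. We cancel this obstruction by closing the short Hopf circle near the origin of $\bR^{n-3}$, as in the Riemannian Schwarzschild metric. Far from the origin the circle closes again, as in Hamilton's cigar; compare \cite{RZ} for surfaces. We use the cohomogeneity one soliton equations as developed in \cite{DW,DHW}. A different construction of a compact non-K\"ahler shrinker was given recently by Buttsworth and Wood \cite{BW}.

\section{Preliminaries}

In this section and the next, we add a constant to $f$ so that $R+|\nabla f|^2=f$. Then $\Delta_ff=\frac n2-f$. Since $R\ge0$ by \cite{Chen}, we have $|\nabla f|^2\le f$. By \cite{CaoZhou}, $f$ is proper and every power of $f$ is $\mu$-integrable.

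Fix a nonincreasing smooth function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and put $\chi_j=\chi(f/j)$. These cutoff functions have compact support and increase to $1$. They satisfy
\begin{equation}\label{cut}
|\nabla\chi_j|\le Cj^{-1/2},\qquad |\nabla f||\nabla\chi_j|+|\Delta_f\chi_j|\le C .
\end{equation}

The following identities are local, so they hold on every shrinker. They come from \cite{CZ12,MR,CM} and are collected in \cite[Lemmas 2.1 and 2.2]{CZ}.

\begin{lemma}\label{ids}
We have $\div_fRc=0$ and $\cL_fRc=\frac12Rc$. For functions $u$ and $1$-forms $\omega$,
\begin{align}
\Delta_f\,du&=d\Delta_fu+\tfrac12du,\label{id1}\\
\cL_f\dd\omega&=\tfrac12\dd(\Delta_f\omega+\tfrac12\omega),\label{id2}\\
-2\div_f\dd\omega&=\Delta_f\omega+d\div_f\omega+\tfrac12\omega.\label{id3}
\end{align}
\end{lemma}

The next facts are also known; see \cite{ChZ,CM,HN}. We indicate why they need no curvature bound. We write $H^1_f$ for the weighted Sobolev space.

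\begin{lemma}\label{spec}
On functions and on $1$-forms, all powers of $\Delta_f$ are essentially self-adjoint on $C_c^\infty$, and $\Delta_f$ has discrete spectrum. Every $T\in H^1_f$ satisfies
\begin{equation}\label{weight}
\int_Mf|T|^2d\mu\le n\|T\|^2+4\|\nabla T\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $d^\dagger$ be the weighted adjoint of $d$. Since $M$ is complete, Chernoff's theorem \cite{Che} shows that all powers of $d+d^\dagger$ are essentially self-adjoint. The square of this operator is $-\Delta_f$ on functions. By \eqref{soliton}, it is $-\Delta_f+\frac12$ on $1$-forms. For $T\in C_c^\infty$,
\[
\int(f-\tfrac n2)|T|^2d\mu=\int\langle\nabla f,\nabla|T|^2\rangle d\mu\le\tfrac12\int f|T|^2d\mu+2\|\nabla T\|^2 .
\]
This gives \eqref{weight} by density. As $f$ is proper, the inclusion $H^1_f\subset L^2_f$ is compact.
\end{proof}

Finally, we record an elementary estimate for use in Section 4.

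\begin{lemma}\label{ode}
Let $C_1\ge1$ and $\sigma_1\ge2C_1^2+1$. Suppose that $E,D\ge0$ are Lipschitz functions of $\sigma\in[\sigma_1,\Lambda]$ with $\partial_\sigma E\le C_1D$ and $\partial_\sigma D\ge\sigma D-C_1E$ almost everywhere. Then
\begin{equation}\label{ED}
E+D\le2e^{\sigma}E(\sigma_1)+4C_1e^{\sigma-\Lambda}D(\Lambda).
\end{equation}
\end{lemma}

\begin{proof}
The function $G=2C_1D-E$ satisfies $\partial_\sigma G\ge2C_1^2G$, so $G\le2C_1e^{\sigma-\Lambda}D(\Lambda)$. Integrating $\partial_\sigma E\le\frac12(E+G)$ gives $E\le e^\sigma E(\sigma_1)+2C_1e^{\sigma-\Lambda}D(\Lambda)$. Now use $D=(E+G)/(2C_1)$.
\end{proof}

\section{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

Theorem \ref{thm1} follows from two propositions. The curvature term of $\cL_f$ is never estimated. Instead, \eqref{id2} transfers each question to $1$-forms.

\begin{proposition}\label{basis}
The space $\cG$ has an orthonormal basis of smooth tensors $e_i$ with $\cL_fe_i=\kappa_ie_i$ and $\dd\div_fe_i=p_ie_i$, where $\kappa_i\to-\infty$. Each $e_i$ is of one of two types.
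\begin{itemize}
\item[(a)] It is a multiple of $\nabla^2u_j$, where $u_j$ is the $j$th eigenfunction and $\lambda_j>\frac12$. Then $\kappa_i=\frac12(1-\lambda_j)$ and $p_i=\lambda_j-\frac12$. Each such $j$ occurs once.
\item[(b)] It is $\dd\omega$ with $\div_f\omega=0$. Then $\kappa_i=-p_i<0$.
\end{itemize}
Moreover, if $\|u_j\|=1$, then $\|\nabla^2u_j\|^2=\lambda_j(\lambda_j-\frac12)$.
\end{proposition}

\begin{proof}
Let $A=-\Delta_f$ on $1$-forms. By \eqref{id1} and Lemma \ref{spec}, $du_j$ is an eigenform of $A$ with eigenvalue $\lambda_j-\frac12$ for $j\ge1$. Complete the $du_j$ to an orthogonal basis $\{\omega_i\}$ with $A\omega_i=a_i\omega_i$. Eigenfunction expansions of test functions converge in $H^1_f$, so the added forms satisfy $\div_f\omega_i=0$.

By \eqref{id3}, $\div_f\dd\omega_i=p_i\omega_i$. Here $p_i=\lambda_j-\frac12$ if $\omega_i=du_j$, and $p_i=\frac12(a_i-\frac12)$ for the added forms. The map $\dd:H^1_f\to L^2_f$ is bounded, and both $C_c^\infty$ and the span of the $\omega_i$ are dense in $H^1_f$. Hence the tensors $\dd\omega_i$ span a dense subspace of $\cG$, and
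\[
(\dd\omega_i,\dd\omega_l)_f=p_i(\omega_i,\omega_l)_f .
\]
Discard those with $p_i=0$ and normalize the others. By \eqref{id2}, $\kappa_i=\frac12(\frac12-a_i)$. The assertions follow, since $\dd du_j=-\nabla^2u_j$.
\end{proof}

The function $f-\frac n2$ is either zero or an eigenfunction with eigenvalue $1$. Thus $\nabla^2f$ is a finite combination of tensors $e_i$ with $\kappa_i=0$. In particular $Rc=\frac12g-\nabla^2f$ lies in $L^2_f$. Since $Rc\perp\cG$, this justifies \eqref{dec} and gives
\begin{equation}\label{Rc2}
\|Rc\|^2=\tfrac12\int_MR\,d\mu .
\end{equation}
This number vanishes only if $\nabla^2f=\frac12g$, that is, only on flat $\bR^n$.

\begin{proposition}\label{inv}
Every $h\in\cD$ satisfies
\[
(\cL_fh,e_i)_f=\kappa_i(h,e_i)_f,\qquad(\cL_fh,Rc)_f=\tfrac12(h,Rc)_f .
\]
\end{proposition}

\begin{proof}
For $\omega\in C_c^\infty$, identity \eqref{id2} gives
\[
(\cL_fh,\dd\omega)_f=\tfrac12\big(h,\dd(\tfrac12-A)\omega\big)_f .
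\]
Both sides are continuous in the graph norm of $A^2$, for which $C_c^\infty$ is a core. So we may take $\omega=\omega_i$, which proves the first identity. In particular $(\cL_fh,\nabla^2f)_f=0$.

Next, $\tr\cL_fh=\frac12\Delta_f\tr h+\langle Rc,h\rangle$. Test this against $\chi_j$ and let $j\to\infty$. By \eqref{cut} and dominated convergence, $(\cL_fh,g)_f=(h,Rc)_f$. The second identity now follows from $Rc=\frac12g-\nabla^2f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $h\in\cD$. By Proposition \ref{inv}, $\cL_f$ maps the partial sums of $\sum(h,e_i)_fe_i$ to those of $\sum(\cL_fh,e_i)_fe_i$. Both series converge in $L^2_f$, and $\cL_f$ is closed on $\cD$. So the projection onto $\cG$ preserves $\cD$ and commutes with $\cL_f$. The same holds for $\bR\cdot Rc$ by Proposition \ref{inv}, and therefore for $\cK_0$. An eigentensor in $\cG$ with eigenvalue $\kappa$ is orthogonal to every $e_i$ with $\kappa_i\ne\kappa$. Hence (ii) follows from Proposition \ref{basis}.
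\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\Pi$ be the projection onto $\cK_0$, and put $Q(h)=(\cL_fh,h)_f$ for $h\in\cD$. By Theorem \ref{thm1}, $Q$ is the direct sum of its restrictions to the three summands of \eqref{dec}. On the sum of the first two, $Q(h)\le\frac12\|h\|^2$.

Let $h\in C_c^\infty$, and take the $u_j$ orthonormal. We have $(\div_f\div_fh,u_j)_f=(h,\nabla^2u_j)_f$, and $\nabla^2u_j=0$ when $\lambda_j\le\frac12$. Thus $\hat v_h$ exists, and up to a function with zero Hessian,
\[
\hat v_h=\sum_{\lambda_j>1/2}\frac{(h,\nabla^2u_j)_f}{\frac12-\lambda_j}\,u_j .
\]
It follows that $(N_fh,e_i)_f$ is $(h,e_i)_f$ times $\kappa_i+p_i-\frac12\lambda_j$ in case (a), and times $\kappa_i+p_i$ in case (b). Both factors vanish. By \eqref{Rc2}, also $(N_fh,Rc)_f=0$. The last three terms of $N_fh$ in \eqref{Nf} are orthogonal to $\cK_0$. Hence
\begin{equation}\label{NQ}
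N_fh=\cL_f\Pi h,\qquad(N_fh,h)_f=Q(\Pi h).
\end{equation}

Now let $h\in\cD$. Then $h\in H^2_{\rm loc}$, and
\[
Q(\chi_jh)=(\cL_fh,\chi_j^2h)_f-\tfrac12\int|\nabla\chi_j|^2|h|^2d\mu\longrightarrow Q(h).
\]
If also $h\in\cK_0$, then
\[
Q(\Pi\chi_jh)\ge Q(\chi_jh)-\tfrac12\|(1-\Pi)\chi_jh\|^2\longrightarrow Q(h).
\]
Both limits are uniform on the unit sphere of a finite-dimensional subspace. Moreover, $\chi_jh$ is a limit of tensors in $C_c^\infty$ in the graph norm of $\cL_f$.

Together with \eqref{NQ}, this shows that $\ind(\cL_f)$ is the positive index of $Q$ on $\cD$, and that $\ind(N_f)$ is the positive index of $Q$ on $\cD\cap\cK_0$. This proves the stability criterion. The positive index of $Q$ is $1$ on $\bR\cdot Rc$ and $\#\{j:\frac12<\lambda_j<1\}$ on $\cD\cap\cG$, which gives the index formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Theorem \ref{thm1}, $\lambda=1-2\kappa\in(\frac12,1)$ is an eigenvalue of $-\Delta_f$. Let $u$ be a corresponding eigenfunction with $\|u\|=1$. Put $H=f-\frac n2$, so that $\Delta_fH=-H$ and $H\ge-m$. We have
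\[
\Delta_fu^2=2|\nabla u|^2-2\lambda u^2,\qquad
\Delta_f|\nabla u|^2=2|\nabla^2u|^2-(2\lambda-1)|\nabla u|^2 .
\]
Test both equations against $\chi_jH$. By \eqref{cut}, $|\Delta_f(\chi_jH)|\le C(1+f)$. By \eqref{weight}, $fu^2$ and $f|\nabla u|^2$ are integrable. So we may let $j\to\infty$, using monotone convergence for $|\nabla^2u|^2\chi_j(H+m)$. With $I=\int u^2H\,d\mu$, we obtain
\[
\int|\nabla u|^2H\,d\mu=(\lambda-\tfrac12)I,\qquad
\int|\nabla^2u|^2H\,d\mu=(\lambda-1)(\lambda-\tfrac12)I .
\]
The last integral is at least $-m\|\nabla^2u\|^2=-m\lambda(\lambda-\frac12)$. Hence $(1-\lambda)I\le m\lambda$. On the other hand, $\int u\langle\nabla f,\nabla u\rangle d\mu=\frac12I$, so
\[
\tfrac12I-\lambda=\int u\,\Delta u\,d\mu\ge-\sqrt n\,\|\nabla^2u\|=-\sqrt{n\lambda(\lambda-\tfrac12)} .
\]
Eliminating $I$ gives \eqref{gap}. The left side of \eqref{gap} is at least $1-(1+\sqrt n)\sqrt{1-4\kappa}$, which yields the last assertion.
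\end{proof}

\section{Proof of Theorem \ref{thm4}}

Put $p=n-4\ge2$ and $q=p+1$. Let $\theta_1,\theta_2,\theta_3$ be a left-invariant orthonormal coframe on the unit sphere $\bS^3$, and let $\bZ_k$ act along the Hopf circles dual to $\theta_3$. On $(0,T)\times\bS^p\times\bS^3/\bZ_k$ consider
\[
g=dt^2+a(t)^2g_{\bS^p}+b(t)^2(\theta_1^2+\theta_2^2)+c(t)^2\theta_3^2,\qquad f=f(t).
\]
A prime denotes $d/dt$. Set
\begin{gather*}
\phi=(x,y,z)=\big(\log a,\log\tfrac b2,\log\tfrac c2\big),\qquad v=\phi',\qquad u=z-y,\\
\rho=a^pb^2c\,e^{-f},\qquad\sigma=-\rho'/\rho=f'-px'-2y'-z' .
\end{gather*}
We give $\bR^3$ the norm $|(x,y,z)|^2=px^2+2y^2+z^2$. On functions of $t$ we have $\Delta_f=\partial_t^2-\sigma\partial_t$, and \eqref{soliton} becomes
\begin{equation}\label{sys}
\Delta_f\phi=v'-\sigma v=F(\phi),\qquad\sigma'=J:=\tfrac12+|v|^2 .
\end{equation}
The components of $F$ are the Ricci eigenvalues of the level sets of $t$, minus $\frac12$:
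\[
F_x=\frac{p-1}{a^2}-\frac12,\qquad F_y=\frac{4-2e^{2u}}{b^2}-\frac12,\qquad F_z=\frac{2e^{2u}}{b^2}-\frac12 .
\]
From \eqref{sys} one computes
\begin{equation}\label{ham}
\Delta_ff=pF_x+2F_y+F_z+J-\sigma^2,\qquad(\Delta_ff+f)'=0 .
\end{equation}
If $\Delta_fx=F_x+\mathcal E$ while the other equations of \eqref{sys} hold, the same computation gives
\begin{equation}\label{err}
(\Delta_ff+f)'=p\,a^{-2}(a^2\mathcal E)' .
\end{equation}

The cylinder $\bR^q\times\bS^3/\bZ_k$ is the solution
\[
a=t,\qquad b=c=2,\qquad f=t^2/4,\qquad\sigma=t/2-p/t .
\]
We write $\phi^0,v^0,\rho^0$ for its data and $\Delta_0$ for its drift Laplacian. On the cylinder $\sigma$ vanishes at $t_0=\sqrt{2p}$. The function $H_0=t^2/4-q/2$ satisfies
\begin{equation}\label{H0}
\Delta_0H_0=-H_0,\qquad H_0(t_0)=-\tfrac12,\qquad\int_0^\infty H_0^3\rho^0dt=q\int_0^\infty\rho^0dt>0 .
\end{equation}

Near the two ends we use the variable $s$ with $ds=c\,dt$. Put $\Theta=c^2$, $W=\rho/c$ and $\beta=-W_s/W$. Then \eqref{sys} is equivalent to
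\begin{equation}\label{ssys}
\begin{gathered}
(W\Theta x_s)_s=WF_x,\qquad(W\Theta y_s)_s=WF_y,\qquad(W\Theta_s)_s=2WF_z,\\
\beta_s=2b^{-4}+px_s^2+2y_s^2 .
\end{gathered}
\end{equation}
Given the third equation, the fourth is equivalent to $\sigma'=J$. With $\Gamma=f-2y$, it also reads
\begin{equation}\label{ass}
p\,a_{ss}=a(\Gamma_{ss}-2b^{-4}-2y_s^2).
\end{equation}
Note that $F_y$ and $F_z$ are smooth functions of $(y,\Theta)$, also at $\Theta=0$.

Suppose that $x,y,f,\Theta$ are smooth on a closed $s$-interval, and that $\Theta$ vanishes exactly at the endpoints, with $|\Theta_s|=2k$ there. Then $(g,f)$ extends smoothly to $\bS^p\times\Sigma_k$, where $\Sigma_k$ is the $\bS^2$-bundle associated with $\bS^3/\bZ_k\to\bS^2$. For even $k$, the manifold $\Sigma_k$ is diffeomorphic to $\bS^2\times\bS^2$. We produce such solutions in four propositions.

\subsection*{The inner end}
For now $k\in[k_0,\infty]$ is a real parameter, and $(b_0,c_0,\gamma)$ lies in a small neighborhood of $(2,2,q/2)$. Define $a_0>0$ by
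\begin{equation}\label{a0}
2ka_0=c_0(p-1-\tfrac12a_0^2),
\end{equation}
with $a_0=0$ if $k=\infty$. Put $\ell=s+a_0$. We write $X\asymp Y$ if $X/Y$ lies between two positive constants.

\begin{proposition}\label{inner}
For small $s_1$ and large $k_0$, there are solutions of \eqref{sys} on $0<s\le s_1$ with $a(0)=a_0$, $b(0)=b_0$, $f(0)=0$ and $\Delta_ff+f=\gamma$. On $s>0$ they depend continuously on $(k,b_0,c_0,\gamma)$, including at $k=\infty$. They have the following properties.
\begin{itemize}
\item[(i)] We have $a\asymp\ell$, $W\asymp\ell^p$, $\Theta\asymp s/\ell$ and $|y|+|f|\le C$. The constants are independent of the parameters and of $s_1$.
\item[(ii)] If $k<\infty$, then $x,y,f,\Theta$ are smooth on $[0,s_1]$, with $\Theta(0)=0$ and $\Theta_s(0)=2k$. Hence
\[
\alpha:=\lim_{s\to0}\rho z'=kW(0)\asymp a_0^{p-1}\asymp k^{1-p}.
\]
\item[(iii)] If $k=\infty$, then $c\to c_0$ and $f'\to0$ as $s\to0$, and $a/s,y,z,f,f'$ depend smoothly on $(b_0,c_0,\gamma)$ in the sup norm. If also $b_0=c_0=2$, then $b\equiv c\equiv2$. If moreover $\gamma=q/2$, the solution is the cylinder.
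\end{itemize}
\end{proposition}

\begin{proof}
We perturb the Schwarzschild profile
\[
a_*=a_0+\frac s{c_0},\qquad
\Theta_*=c_0^2\Big(1-\frac{a_0^2}{2(p-1)}\Big)\Big(1-\frac{a_0^{p-1}}{a_*^{p-1}}\Big).
\]
It satisfies $\Theta_*\asymp s/\ell$, and $(\Theta_*)_s=2k(a_0/a_*)^p$ when $k<\infty$. Let $X=(X_1,\dots,X_4)$ range over the unit ball of the bounded continuous functions on $(0,s_1]$. Define $a,\Theta,y,f$ by the given initial values and
\[
a_s=c_0^{-1}+\ell^{3/2}X_1,\quad\Theta=\Theta_*+sX_2,\quad y_s=\ell^{3/4}X_3,\quad f_s=\ell^{3/4}X_4 .
\]
When $s_1+a_0$ is small, the estimates (i) hold on this ball.

Put $\Gamma_1=(\gamma+1-8b_0^{-2})/(2k)$. We regard the following equations as a fixed point problem for $X$:
\begin{equation}\label{fix}
\begin{aligned}
p\,a_s&=p\,c_0^{-1}+a\Gamma_s-a_0\Gamma_1-\int_0^s\big(a_s\Gamma_s+2ab^{-4}+2ay_s^2\big),\\
\Theta&=\Theta_*+\int_0^s\Big[2k\Big(\frac{W(0)}W-\frac{a_0^p}{a_*^p}\Big)+\frac2W\int_0^{\tilde s}WF_z\Big]d\tilde s,\\
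y_s&=\frac1{W\Theta}\int_0^sWF_y,\qquad f_s=\frac1{W\Theta}\int_0^sW(\gamma-f).
\end{aligned}
\end{equation}
We have $a/a_*=1+O(\ell^{3/2})$ and $\Gamma-\Gamma(0)=O(\ell^{7/4})$. So the term with the factor $2k$ is $O((a_0/\ell)^{p-1}\ell^{1/2})$. We define it to be zero when $k=\infty$.

By (i), the right sides of \eqref{fix} produce
\[
a_s-c_0^{-1}=O(\ell^{7/4}),\qquad\Theta-\Theta_*=O(s\ell^{1/2}),\qquad y_s,\ f_s=O(\ell).
\]
Their derivatives with respect to $X$ obey the same bounds. Thus the map $X\mapsto X^{\rm new}$ has size and Lipschitz constant $O((s_1+a_0)^{1/4})$. It is a contraction, uniformly in the parameters.

By dominated convergence, each Picard iterate starting from $X=0$ is jointly continuous in $s>0$ and the parameters. So is their uniform limit. For $k=\infty$ the map is smooth in $(X,b_0,c_0,\gamma)$, and it preserves $\{X_2=X_3=0\}$ when $b_0=c_0=2$. Together with uniqueness of the fixed point, this gives (iii).

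Let $k<\infty$. By \eqref{fix}, the functions $a,y,f,\Theta$ are $C^1$ on $[0,s_1]$, with $\Theta_s(0)=2k$, $\Gamma_s(0)=\Gamma_1$ and $a_s(0)=1/c_0$. If they are $C^j$, then $\Theta$ is $C^{j+1}$. Hence $\Theta/s$, then $y_s$ and $f_s$, and then $a_s$ are $C^j$. This proves (ii).

It remains to verify \eqref{sys}. The equations \eqref{fix} give \eqref{ass}, the equations for $y$ and $z$, and $\Delta_ff+f=\gamma$. By \eqref{err}, $a^2\mathcal E$ is constant. At $s=0$ we have $\Delta_fx=2k/(c_0a_0)$, which equals $F_x$ by \eqref{a0}. So $\mathcal E=0$. The case $k=\infty$ follows by continuity.
\end{proof}

We fix $s_1$ small and $k_0$ large, also for the absorption argument in Step 1 of Proposition \ref{obs}. That argument involves only the constants in (i).

\subsection*{The shooting map}
Let $\xi=(b_0,c_0,\gamma,\eta)$ lie in a small closed ball $B$ centered at $\xi^0=(2,2,q/2,0)$. After enlarging $k_0$, the solution of Proposition \ref{inner} stays close to the cylinder from $s_1$ until $\sigma=0$. There we make two temporary changes.
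\begin{itemize}
\item We add $\eta$ to both $y'$ and $z'$, keeping $\phi,x',\sigma,f$ continuous.
\item For $\sigma>0$, we replace $a,b,u$ in the formulas for $F$ by $\max(a,1)$, $\max(b,1)$ and $\min(u,1)$.
\end{itemize}
The truncated $F$ is bounded and globally Lipschitz. It is unchanged near the cylinder. Fix $K\ge\max(\sup|F|,\sqrt p)$.

We now take $\sigma$ as the independent variable:
\begin{equation}\label{sig}
\partial_\sigma\phi=v/J,\qquad\partial_\sigma v=(\sigma v+F)/J,\qquad\partial_\sigma\log\rho=-\sigma/J .
\end{equation}
The right sides are bounded on bounded $\sigma$-intervals. So the solution exists for all $\sigma\ge0$ and depends continuously on $(k,\xi)$. The arguments $\sigma_1$ and $\Lambda$ below are always values of $\sigma$. We let $T\le\infty$ be the limit of $t$ as $\sigma\to\infty$.

Since $\rho'=-\sigma\rho$ and $\sigma$ increases, we have $\int_t^T\rho\,dt\le\rho/\sigma$ when $\sigma>0$. Also $(\rho v)'=\rho F$. Hence $P=\lim_{\sigma\to\infty}\rho v$ exists and is continuous in $(k,\xi)$, and
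\begin{equation}\label{tail}
|(\rho v)(\tilde\sigma)-(\rho v)(\sigma)|\le K\rho(\sigma)/\sigma\qquad(0<\sigma\le\tilde\sigma\le\infty).
\end{equation}
With $e_z=(0,0,1)$, define
\[
\Phi=\Phi(k,\xi,\Lambda)=\frac P{\rho(\Lambda)}+\frac{e_z}\Lambda .
\]
Call a solution \emph{$\Lambda$-tame} if $|v|\le3K/\sigma$ for $0<\sigma\le\Lambda$. From \eqref{tail} and $|v^0|=\sqrt p/t$ we get
\begin{equation}\label{tame}
\begin{gathered}
|\Phi-v(\Lambda)|\le2K/\Lambda,\qquad|v^0(\Lambda)|\le K/\Lambda,\\
|v(\Lambda)|\le2K/\Lambda\ \Longrightarrow\ \text{the solution is $\Lambda$-tame}.
\end{gathered}
\end{equation}

Write $r_-=\max(-r,0)$ and $x_*=\frac12\log(2p-2)$. There are constants $C_1,\sigma_1$ such that, for every $\Lambda$-tame solution, Lemma \ref{ode} applies on $[\sigma_1,\Lambda]$ to each of the following pairs $(E,D)$:
\begin{itemize}
\item[(a)] $(|\phi-\phi^0|,\,|v-v^0|)$, compared at equal values of $\sigma$;
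\item[(b)] $(|(y,z)|,\,|(y',z')|)$;
\item[(c)] $((x-x_*)_-,\,(x')_-)$;
\item[(d)] $(z_-,\,(z')_-)$, provided that $u\le0$.
\end{itemize}
Indeed, $\frac12\le J\le\frac34$ on this interval if $\sigma_1$ is large. For (a), the functions $v/J$ and $1/J$ are Lipschitz in $v$, and $\sigma v^0+F(\phi^0)$ is bounded. So \eqref{sig} gives $\partial_\sigma E\le CD$ and $\partial_\sigma D\ge\frac43\sigma D-C(D+E)$. For (b), (c) and (d) we use, respectively,
\[
|F_y|+|F_z|\le C|(y,z)|,\qquad F_x\le C(x-x_*)_-,\qquad F_z\le\frac2{\max(c,1)^2}-\frac12\le Cz_- .
\]
We also take $\sigma_1$ so large that $H_0(\sigma_1)>0$, and we define
\[
\epsilon=\epsilon(k,\xi)=z(\sigma_1).
\]

\begin{lemma}\label{lin}
Let $\dot y,\dot z$ be continuous on $(0,\infty)$ and bounded near $0$, and put $\dot u=\dot z-\dot y$. Suppose that for $t\ne t_0$ they solve the linearized equations
\[
\Delta_0\dot u=2\dot u,\qquad\Delta_0\dot y=-\dot y-\dot u ,
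\]
that $\dot y'$ and $\dot z'$ both jump by $\dot\eta$ at $t_0$, and that $\dot y,\dot z,\dot y',\dot z'$ are $O(e^t)$ at infinity. Then $\dot\eta=0$, and $\dot y=\dot z$ is a multiple of $H_0$.
\end{lemma}

\begin{proof}
Since $q\ge3$, both functions extend smoothly across the origin of $\bR^q$. Thus $\dot u$ is smooth, and integration by parts gives $\dot u=0$. Pairing the equation for $\dot y$ with $H_0$ gives $\dot\eta\,\rho^0(t_0)H_0(t_0)=0$, so $\dot\eta=0$. Finally, a smooth radial solution of $\Delta_0\dot y=-\dot y$ is determined by its value at the origin.
\end{proof}

\begin{proposition}\label{deg}
If the ball $B$ is small enough, the following hold.
\begin{itemize}
\item[(i)] Suppose that $k_j,\Lambda_j\to\infty$, that the solutions with parameters $(k_j,\xi_j)$ are $\Lambda_j$-tame, and that $\epsilon_j\to0$. Then $\xi_j\to\xi^0$.
\item[(ii)] Let $k$ be large, $\Lambda\ge\log^2k$ and $0\le e\le k^{-1/4}$. Then the map $\xi\mapsto(\Phi,\epsilon-e)\in\bR^4$ has no zero on $\partial B$ and has degree $\pm1$.
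\end{itemize}
\end{proposition}

\begin{proof}
We first treat $k=\infty$.

\smallskip\noindent
\textbf{Claim.} If $B$ is small and $\Lambda$ is large, then every $\Lambda$-tame solution with $k=\infty$ satisfies
\begin{equation}\label{apr}
|\xi-\xi^0|\le C\big(|\epsilon|+e^{-\Lambda}|v(\Lambda)-v^0(\Lambda)|\big),
\end{equation}
with $C$ independent of $\Lambda$.

\smallskip
Otherwise there are $\Lambda_j$-tame solutions with $\Lambda_j\to\infty$ and $0<d_j=|\xi_j-\xi^0|\to0$, for which the bracket in \eqref{apr} is $o(d_j)$. We may assume that $(\xi_j-\xi^0)/d_j$ tends to a unit vector $\dot\xi=(\dot b_0,\dot c_0,\dot\gamma,\dot\eta)$. The difference quotients of the solutions converge to the first variation of the cylinder in the direction $\dot\xi$. By \eqref{ED} for the pair (a), the variations of $\phi$ and $v$ are $O(e^\sigma)$. Also $\dot z(\sigma_1)=0$. The variation of a quantity that is constant on the cylinder does not depend on whether $s$, $t$ or $\sigma$ is held fixed. So Lemma \ref{lin} applies and gives $\dot\eta=0$ and $\dot y=\dot z=0$. Hence $\dot b_0=\dot c_0=0$.

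Thus $\dot\xi$ is tangent to the family with $b\equiv c\equiv2$. Its members are products of a $q$-dimensional, possibly incomplete, soliton with $\bS^3$. The scalar curvature of the first factor is
\[
\bar R=\tfrac q2-\Delta_ff-f'^2=\tfrac q2-\gamma+f-f'^2 ,
\]
and it satisfies $\Delta_f\bar R=\bar R-2|\overline{Rc}|^2$. Therefore its variation $\dot R$ solves $\Delta_0\dot R=\dot R$ and tends to $-\dot\gamma$ at the origin. By \eqref{ham}, $\dot R=O(\sigma e^\sigma)$, so $\dot R\in L^2(\rho^0dt)$. Since $\Delta_0\le0$, we get $\dot R=0$. Hence $\dot\xi=0$, a contradiction. This proves the Claim.

\smallskip
In (i), any limit of the $\xi_j$ gives a solution with $k=\infty$ and $\epsilon=0$ that is $\Lambda$-tame for all $\Lambda$. Letting $\Lambda\to\infty$ in \eqref{apr} shows that the limit is $\xi^0$.

For (ii), keep $\Lambda$ fixed. Deform $\Phi$ linearly to $v(\Lambda)-v^0(\Lambda)$, then decrease $e$ to $0$, and then increase $k$ to $\infty$. By \eqref{tame}, every zero of this homotopy is $\Lambda$-tame. By (i), no zero lies on $\partial B$ if the initial $k$ is large. The final map $(v(\Lambda)-v^0(\Lambda),\epsilon)$ vanishes only at $\xi^0$, by \eqref{apr}. Near $\xi^0$ it is smooth and all solutions are $\Lambda$-tame. So \eqref{apr} also shows that this zero is nondegenerate.
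\end{proof}

For large finite $k$, consider the compact set
\[
\cZ_k=\big\{(\xi,\Lambda)\in B\times[\log^2k,\,4k]:\ \Phi=0,\ \ 0\le\epsilon\le k^{-1/4}\big\}.
\]
Its elements are $\Lambda$-tame by \eqref{tame}. By Proposition \ref{deg}(i), $\xi\to\xi^0$ uniformly on $\cZ_k$ as $k\to\infty$. We measure $t$ from $s=0$. Since $\Theta\asymp s/\ell$, the corresponding solutions converge to the cylinder on compact subsets of $0<t<\infty$. From now on, $o(\cdot)$ refers to $k\to\infty$ and is uniform on $\cZ_k$.

\subsection*{The outer end}

\begin{proposition}\label{cap}
Let $k$ be large and $(\xi,\Lambda)\in\cZ_k$. Then the truncation does not change $F$ along the solution. The variable $s$ has a finite endpoint $s_+$, and $x,y,f,\Theta$ are smooth up to $s_+$. We have $\Theta(s_+)=0$ and $\Theta_s(s_+)=-2k_+$, where $k_+>0$ is a continuous function on $\cZ_k$. Moreover, $k_+<k$ if $\Lambda=\log^2k$, and $k_+>k$ if $\Lambda=4k$.
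\end{proposition}

\begin{proof}
\emph{Step 1: the circle closes.} Put $\zeta=\rho(\Lambda)/(\Lambda\rho)$. Then $\zeta'=\sigma\zeta$ and $\zeta(\Lambda)=1/\Lambda$. Since $\Phi=0$, estimate \eqref{tail} gives
\begin{equation}\label{zeta}
|v+\zeta e_z|\le K/\sigma .
\end{equation}
For $\sigma\ge\Lambda$ it follows that $J\ge\frac12\zeta^2$. So $\sigma^2-\frac12\zeta^2$ is nondecreasing, and $\zeta\le2\sigma$. Thus $\zeta'\ge\max(\Lambda\zeta,\frac12\zeta^2)$, which gives
\begin{equation}\label{short}
T-t(\Lambda)\le\big(1+\log(2\Lambda^2)\big)/\Lambda\le1 .
\end{equation}
Since $\sigma\to\infty$ in finite time and $\sigma'=J=\zeta^2+O(1)$, also $\zeta\to\infty$. L'H\^opital's rule gives $\sigma^2/\zeta^2\to1$. Hence $z'/\sigma\to-1$ as $t\to T$.

Let $Y=\frac12c(\sigma-z')$. By \eqref{sys} and \eqref{zeta}, for $\sigma\ge\Lambda$,
\[
(\log Y)'=\frac{\frac12-F_z+px'^2+2y'^2}{\sigma-z'}=O(1/\sigma).
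\]
By \eqref{short}, $Y$ has a limit $k_+>0$ as $\sigma\to\infty$, and $|\log(Y/k_+)|\le C/\sigma$. So $k_+$ is continuous on $\cZ_k$, and
\begin{equation}\label{kplus}
k_+=(\tfrac12+o(1))\,\Lambda\,c(\Lambda).
\end{equation}
As $t\to T$, we obtain $c\sigma\to k_+$, $c\to0$ and $\Theta_s=2c'\to-2k_+$. In particular $s_+<\infty$.

\emph{Step 2: the truncation is inactive.} By \eqref{zeta} and \eqref{short}, $x$ and $y$ change by $o(1)$ on $\{\sigma\ge\Lambda\}$. So $u\to-\infty$ at both ends. The function $u$ is $C^2$ across $\sigma=0$, and $\Delta_fu=F_z-F_y$ has the sign of $u$. By the maximum principle, $u\le0$.

Now apply \eqref{ED} to the pairs (c) and (d). In both cases $E(\sigma_1)=0$: for (c) by closeness to the cylinder, and for (d) because $\epsilon\ge0$. Also $D(\Lambda)\le3K/\Lambda$. Hence
\[
a\ge\sqrt{2p-2}-o(1),\qquad b\ge c\ge2-o(1)\qquad\text{on }[\sigma_1,\Lambda].
\]
On $[0,\sigma_1]$ the solution is close to the cylinder. Therefore $a,b>1$ for all $\sigma\ge0$, and the truncation is inactive.

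Tameness gives $|\partial_\sigma z|\le6K/\sigma$ on $[\sigma_1,\Lambda]$. So $1\le c(\Lambda)\le C\Lambda^{6K}$, and the two inequalities for $k_+$ follow from \eqref{kplus}.

\emph{Step 3: smoothness.} Near $T$ we have $|x'|+|y'|=O(1/\sigma)=O(c)$, so $x_s$ and $y_s$ are bounded. By \eqref{ssys}, $\beta$ is Lipschitz. Thus $W$ is positive and $C^1$ up to $s_+$, and
\[
W\Theta x_s=-\int_s^{s_+}WF_x,\qquad W\Theta y_s=-\int_s^{s_+}WF_y .
\]
Since $\Theta$ has a simple zero at $s_+$, the functions $x,y$ are $C^1$. If they are $C^j$, then \eqref{ssys} shows that $W$ and $\Theta$ are $C^{j+1}$. The last display then shows that $x_s$ and $y_s$ are $C^j$. So $x,y,W,\Theta$ are smooth, and hence so is $f$.
\end{proof}

\subsection*{The obstruction}
It remains to remove the jump $\eta$. The Jacobi field of the cylinder and the flux $\alpha$ from the inner end contribute to it with opposite signs.

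\begin{proposition}\label{obs}
There are constants $A_1,A_2>0$ such that, on $\cZ_k$,
\[
\eta=A_1\epsilon^2-A_2\alpha+o(\epsilon^2+\alpha).
\]
In particular, for large $k$, we have $\eta<0$ if $\epsilon=0$, and $\eta>0$ if $\epsilon=k^{-1/4}$.
\end{proposition}

\begin{proof}
It suffices to prove the expansion along a subsequence of any given sequence of points of $\cZ_k$ with $k\to\infty$. Put
\[
U=|y|+|\Theta-4|,\qquad d=\alpha+|\eta|+U|_{s=s_1}.
\]
Then $d\to0$.

\emph{Step 1: linear bounds.} On $(0,s_1]$ we have $|F_y|+|F_z|\le CU$. Let $L$ be the supremum of $U/(d+\alpha\ell^{1-p})$ on this interval. The equations
\[
W\Theta y_s=\int_0^sWF_y,\qquad W\Theta_s=2\alpha+2\int_0^sWF_z
\]
and Proposition \ref{inner}(i) give
\[
|y_s|+|\Theta_s|\le C\alpha\ell^{-p}+CL(d\ell+\alpha\ell^{2-p}).
\]
Integrating from $s$ to $s_1$ yields $L\le C+C(s_1+a_0)^2L$. Since $s_1+a_0$ is small, $L\le C$. That is,
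\begin{equation}\label{in}
U\le C(d+\alpha\ell^{1-p})\qquad(0<s\le s_1).
\end{equation}
In particular $y,z,y',z'$ are $O(d)$ at $s_1$. By Gronwall's inequality they remain $O(d)$ up to $\sigma_1$. Since $\Lambda\ge\log^2k$, we have $e^{-\Lambda}=o(\alpha)$. So \eqref{ED} for the pair (b) gives
\begin{equation}\label{out}
|y|+|z|+|y'|+|z'|\le Cd\,e^\sigma\qquad(\sigma_1\le\sigma\le\Lambda).
\end{equation}

After passing to a subsequence, either $d=O(\alpha)$ or $\alpha=o(d)$. In the second case, a subsequence of $(y,z,\eta)/d$ converges locally to a limit $(\dot y,\dot z,\dot\eta)$. By \eqref{in} and \eqref{out}, the limit satisfies the hypotheses of Lemma \ref{lin}. It is nonzero by the definition of $d$. So $\dot y=\dot z$ is a nonzero multiple of $H_0$. Hence, in the second case,
\begin{equation}\label{prof}
d\asymp\epsilon,\qquad y/\epsilon,\ z/\epsilon\longrightarrow H_0/H_0(\sigma_1)\quad\text{locally uniformly on }(0,\infty).
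\end{equation}

\emph{Step 2: the quadratic term.} Put $w=2y+z$ and $H=f-\gamma$. Away from $\sigma=0$,
\[
\Delta_fw+w=\mathcal N:=2e^{-2y}-\tfrac12e^{2z-4y}-\tfrac32+2y+z .
\]
The function $\mathcal N$ vanishes to second order at $y=z=0$, and it equals $3y^2+O(y^3)$ when $y=z$. Since $u\le0$ and $y$ is bounded below, $|\mathcal N|\le C(y^2+z^2)$ along the solution. We claim that
\begin{equation}\label{quad}
\int_0^{t(\Lambda)}\mathcal NH\rho\,dt=A_0\epsilon^2+o(\epsilon^2+\alpha),\qquad
A_0=\frac3{H_0(\sigma_1)^2}\int_0^\infty H_0^3\rho^0dt .
\end{equation}
Note that $A_0>0$ by \eqref{H0}, and that $\rho\,dt=W\,ds$. We consider three regions.

On $\{s\le a_0\}$ we have $|z|\le C+|\log(s/a_0)|$. This region contributes $O(a_0^{p+1})=o(\alpha)$.

On $\{a_0\le s\le s_1\}$, estimate \eqref{in} gives $|\mathcal NH|W\le C(d^2\ell^p+\alpha^2\ell^{2-p})$. The second term has integral $O(\alpha^2a_0^{2-p})=O(\alpha a_0)=o(\alpha)$.

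On $[\sigma_1,\Lambda]$, tameness and \eqref{sig} give $|H|\le C\sigma^2$, $\rho\le Ce^{-\sigma^2/2}$ and $dt\le2\,d\sigma$. By \eqref{out}, the integrand is at most $d^2$ times a fixed integrable function of $\sigma$.

Between $s_1$ and $\sigma_1$ the integrand is $O(d^2)$. If $d=O(\alpha)$, then the integral and $\epsilon^2$ are both $o(\alpha)$, so \eqref{quad} holds. If $\alpha=o(d)$, then \eqref{quad} follows from \eqref{prof}, the convergence $H\to H_0$, and dominated convergence.

\emph{Step 3: Green's formula.} For $\sigma<0$ we have $\Delta_fH+H=0$. For $\sigma>0$, equation \eqref{ham} shows that $\Delta_fH+H$ is a constant. It equals the jump of $J$, which is $O(|\eta|)$. So, by Step 1,
\[
\int_0^{t(\Lambda)}w(\Delta_fH+H)\rho\,dt=O(|\eta|d)=o(|\eta|).
\]
Now integrate
\[
\big(\rho(Hw'-wH')\big)'=\big(\mathcal NH-w(\Delta_fH+H)\big)\rho
\]
over $(0,t(\Lambda))$. The quantity $\rho(Hw'-wH')$ tends to $-\gamma\alpha$ as $t\to0$. At $\Lambda$ it is $O(\Lambda^Ce^{-\Lambda^2/2})=o(\alpha)$. At $\sigma=0$, both $w'$ and $H'$ jump by $3\eta$. So the quantity jumps there by
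\[
3\eta\rho(H-w)=-\big(\tfrac32\rho^0(t_0)+o(1)\big)\eta .
\]
Therefore
\[
\int_0^{t(\Lambda)}\mathcal NH\rho\,dt=\gamma\alpha+\big(\tfrac32\rho^0(t_0)+o(1)\big)\eta+o(\alpha).
\]
Since $\gamma\to q/2>0$, comparison with \eqref{quad} proves the expansion. The last assertion follows because $0<\alpha=O(k^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Fix a large even integer $k$. Extend $k_+$ continuously from $\cZ_k$ to $B\times[\log^2k,4k]$. On $B\times[0,k^{-1/4}]\times[\log^2k,4k]$ consider the map
\[
(\xi,e,\Lambda)\longmapsto(\Phi,\ \epsilon-e,\ \eta,\ k_+-k)\in\bR^6 .
\]
Let $(\bar e,\bar\Lambda)$ be the center of the rectangle of parameters $(e,\Lambda)$. Deform the last two components linearly to $(e-\bar e,\Lambda-\bar\Lambda)$. At any zero of this homotopy, $(\xi,\Lambda)\in\cZ_k$ and $\epsilon=e$. By Propositions \ref{deg}(ii), \ref{obs} and \ref{cap}, no zero lies on the boundary. So the degree equals that of $\xi\mapsto(\Phi(k,\xi,\bar\Lambda),\epsilon-\bar e)$, which is $\pm1$.

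Hence $\cZ_k$ contains a point with $\eta=0$ and $k_+=k$. By Propositions \ref{inner} and \ref{cap}, it defines a smooth shrinker $(g_k,f_k)$ on
\[
\bS^p\times\Sigma_k\cong\bS^{n-4}\times\bS^2\times\bS^2 .
\]

Let $\psi\in C_c^\infty(0,\infty)$ be nonzero, and let $k$ be large. Consider the products of $\psi(t)$ with the linear functions on $\bS^p$. They form a $q$-dimensional space orthogonal to the constants. On this space the Rayleigh quotient of $-\Delta_{f_k}$ equals
\[
\frac{\int(\psi'^2+p\,a^{-2}\psi^2)\rho\,dt}{\int\psi^2\rho\,dt}
\ \longrightarrow\
\frac{\int(\psi'^2+p\,t^{-2}\psi^2)\,t^pe^{-t^2/4}dt}{\int\psi^2\,t^pe^{-t^2/4}dt}
\qquad(k\to\infty).
\]
For $\psi=t$ the right side equals $\frac12$, and cutoffs of $t$ approach this value. By the min-max principle, $\limsup_k\lambda_q(g_k)\le\frac12$.

On a closed manifold no nonconstant function has zero Hessian, so $\lambda_1(g_k)>\frac12$ by Proposition \ref{basis}. Since $q=n-3$, the theorem follows from Theorem \ref{thm1}(ii).
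\end{proof}

We end with two questions that we leave open.

\medskip\noindent
\textbf{Question 1.} What is the optimal constant in Theorem \ref{thm1}(ii) for $n=4$ and $n=5$?

\medskip\noindent
\textbf{Question 2.} Can the threshold $m<1$ in Theorem \ref{thm3} be raised?

\begin{remark}
Our model cylinder $\bR^{n-3}\times\bS^3/\bZ_k$ has $m=\frac{n-3}2$. For $n=4$ this value lies in the range where Theorem \ref{thm3} forces a gap below $\frac14$. For $n=5$ it lies exactly at the threshold.
\end{remark}

\end{document}
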